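\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{defi}[lemm]{Definition}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Super exponential divergence of periodic points:\\ smooth density and generic failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffeomorphisms whose number of periodic points of period $n$ is super exponentially large for \emph{every} large $n$. Let $M$ be a closed manifold of dimension $d\ge2$ and let $1\le r\le\infty$, with $(d,r)\ne(2,1)$. We show that such diffeomorphisms are dense in an open subset of $\Diff^r(M)$, with any prescribed speed of growth and with all periodic points hyperbolic. Among robustly transitive diffeomorphisms with a non-hyperbolic one dimensional center, we find the only obstruction to $C^1$ density. We also show that the property is meagre for every $M$ and every $r$, which answers a question of Li and Shinohara. In fact, for a $C^\infty$ generic diffeomorphism the lower exponential growth rate of periodic points is at most the topological entropy.
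\end{abstract}

\section{Introduction}

\subsection{Backgrounds}

Throughout, $M$ is a closed connected manifold of dimension $d$, and $\Per_n(f)$ is the set of points of least period $n$ of $f$. By Artin and Mazur \cite{AM} and Kaloshin \cite{Ka1}, diffeomorphisms for which $\#\Per_n(f)$ grows at most exponentially are dense in $\Diff^r(M)$ for finite $r$. Much faster growth is nevertheless locally generic. This was proved by Kaloshin in Newhouse domains \cite{Ka2}, by Bonatti, D\'iaz and Fisher for $C^1$ homoclinic classes with several indices \cite{BDF}, and in further smooth settings by Berger \cite{Be} and by Asaoka, Shinohara and Turaev \cite{AST}. These results give many periodic points along some sequence of periods, and say nothing about the other periods.

Li and Shinohara \cite{LS} considered all periods at once. They call $f$ \emph{super exponentially divergent} if $\#\Per_n(f)/b^n\to\infty$ for every $b>1$. Their main theorem provides a three dimensional manifold and a $C^1$-open set in which this property is dense. (To our knowledge, the journal version extends this $C^1$ statement to all manifolds of dimension at least three.) They leave open the case $r>1$, the case of surfaces, and the role of their assumption that certain saddles are fixed points. They also ask whether the property can be locally generic. We address these four points.

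Given a sequence $(a_n)$ of positive integers, we say that $f$ \emph{exceeds} $(a_n)$ if it has at least $a_n$ hyperbolic periodic points of least period $n$ for all large $n$. A diffeomorphism exceeding $(n!)$ is super exponentially divergent.

\begin{theo}\label{t:open}
Let $d\ge2$ and $1\le r\le\infty$, with $(d,r)\neq(2,1)$. Every closed $d$-manifold $M$ admits a non-empty open set $\mathcal O\subset\Diff^r(M)$ with the following property. For every sequence $(a_n)$, the $C^\infty$ diffeomorphisms which exceed $(a_n)$ and have only hyperbolic periodic points are dense in $\mathcal O$.
\end{theo}

The statement is false on the circle, where a diffeomorphism has at most two periods. We do not settle the case $(d,r)=(2,1)$. There, such an open set could contain no $\Omega$-stable diffeomorphism, so it would disprove Smale's conjecture that hyperbolicity is $C^1$-dense on surfaces. We do not treat the real analytic case either.

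\subsection{Results}

We call a hyperbolic periodic saddle $P$ \emph{mixing} if, for every $j\in\mathbb Z$, the manifolds $W^u(P)$ and $W^s(f^j(P))$ have a point of transverse intersection. This is a $C^1$-open condition, satisfied by every fixed saddle. It says that the homoclinic class of $P$ has period one in the sense of \cite{AC}. Theorem~\ref{t:open} comes from the following local result.

\begin{theo}\label{t:tang}
Let $d\ge 2$ and $1\le r\le\infty$. Suppose that $f\in\Diff^r(M)$ has a homoclinic tangency associated to the orbit of a mixing saddle. Then, for every $(a_n)$, $f$ is a $C^r$-limit of $C^\infty$ diffeomorphisms which exceed $(a_n)$ and have only hyperbolic periodic points.
\end{theo}

The mixing assumption cannot simply be dropped. If all non-trivial recurrence lies in a trapping region made of two disjoint discs exchanged by $f$, then no nearby map has points of large odd period.

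Next we turn to the setting of \cite{LS}, where tangencies are absent. Let $\mathcal T(M)\subset\Diff^1(M)$ be the open set of robustly transitive diffeomorphisms which
\begin{itemize}
\item have a strongly partially hyperbolic splitting $TM=E^s\oplus E^c\oplus E^u$ with $\dim E^c=1$, and
\item have hyperbolic periodic points of two different indices.
\end{itemize}
Let $\mathcal T^-(M)$ consist of those $f\in\mathcal T(M)$ for which $E^c$ is orientable and $Df$ reverses its orientation. It is open and closed in $\mathcal T(M)$.

\begin{theo}\label{t:ph}
\begin{enumerate}
\item For every $(a_n)$, the diffeomorphisms exceeding $(a_n)$ are dense in $\mathcal T(M)\setminus\mathcal T^-(M)$.
\item Every $f\in\mathcal T^-(M)$ satisfies
$\limsup_{n\ \mathrm{odd}}\frac1n\log\#\Fix(f^n)\le\htop(f)$.
In particular, $f$ is not super exponentially divergent.
\end{enumerate}
\end{theo}

Theorem~2 of \cite{LS} assumes that $d=3$, that the two saddles are fixed, and that all three bundles are orientable with orientations preserved. Theorem~\ref{t:ph} replaces these assumptions by a necessary and sufficient one.

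Finally, density cannot be improved to genericity. For $f\in\Diff^r(M)$ put
\[
h_r(f)=\inf_{\mathcal U}\ \sup\{\htop(g)\mid g\in\mathcal U\cap\Diff^\infty(M)\},
\]
where $\mathcal U$ runs over the $C^r$-neighbourhoods of $f$. The usual Lipschitz bound for entropy gives $h_r(f)\le d\log\max\|Df\|<\infty$. Moreover $h_\infty=\htop$, since entropy is upper semicontinuous on $\Diff^\infty(M)$ \cite{Yo2,Ne2}.

\begin{theo}\label{t:gen}
For every closed manifold $M$ and every $1\le r\le\infty$, there is a residual subset of $\Diff^r(M)$ whose elements satisfy
\[
\liminf_{n\to\infty,\ n\ \mathrm{prime}}\ \frac1n\log\#\Fix(f^n)\le h_r(f).
\]
In particular, the super exponentially divergent diffeomorphisms form a meagre subset of $\Diff^r(M)$.
\end{theo}

Thus the answer to Question~1 of \cite{LS} is negative, in every regularity. For $r=\infty$ the bound is $\htop(f)$. It is optimal, since equality holds for transitive Anosov diffeomorphisms. The closest earlier results are Theorem~5 of \cite{LS}, which treats one super exponential sequence at a time; the bound $\exp(Cn^{1+\delta})$ of Kaloshin and Hunt for prevalent diffeomorphisms \cite{KH}; and Burguet's entropy bound for saddles of $C^\infty$ surface diffeomorphisms with exponents bounded away from zero \cite{Bu2}.

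Let us describe the strategy. For Theorem~\ref{t:tang} we first make the stable and unstable manifolds share an arc. Kaloshin \cite{Ka2} used such an arc to create a curve of periodic points of one period. We show that for every large $n$ there is a curve, exponentially close to the arc, which returns exponentially close to the arc at time exactly $n$. All these curves can then be closed simultaneously, in disjoint balls of radius about $n^{-2}$. For Theorem~\ref{t:ph} we perturb weak periodic orbits as in \cite{BDF,LS}, but we take them from a sequence of horseshoes rather than from a single cycle.

For Theorem~\ref{t:gen} the key observation is that an orbit of prime period contains a point with boundedly many close returns. This allows us to make all orbits of that period exponentially non-degenerate, and then to count them by Yomdin's theory. Quantitative non-degeneracy of periodic points goes back to Yomdin \cite{Yo1}. The use of interpolation polynomials for this purpose is due to Kaloshin and Hunt \cite{KH}, and Burguet \cite{Bu2} counted periodic points by reparametrization.

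Section~\ref{s:pre} states two propositions and deduces Theorems~\ref{t:open} and~\ref{t:tang} from them. The propositions are proved in Sections~\ref{s:band} and~\ref{s:ana}. Sections~\ref{s:ph} and~\ref{s:gen} prove Theorems~\ref{t:ph} and~\ref{t:gen}.

\section{Preliminaries and Strategies}\label{s:pre}

\subsection{Tangencies and homoclinic bands}

We use two known results on tangencies. The first is due to Gonchenko, Turaev and Shilnikov for surfaces \cite{GTS}, and to Mints and Turaev in every dimension \cite[Theorem~1]{MT}.

\begin{prop}\label{p:order}
Let $f\in\Diff^\infty(M)$ have a saddle periodic orbit with a homoclinic tangency, and let $k\ge1$. Arbitrarily $C^\infty$-close to $f$ there is a diffeomorphism for which the continuation of this orbit has a tangency of order $k$. In particular, there are regular smooth curves $c^u$ and $c^s$ in its unstable and stable manifolds such that $c^u(0)=c^s(0)$ is a homoclinic point and $\mathrm{dist}(c^u(t),c^s(t))=O(|t|^{k+1})$.
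\end{prop}

\begin{prop}\label{p:newhouse}
Let $M$ and $r$ be as in Theorem~\ref{t:open}. There are a non-empty open set $\mathcal O\subset\Diff^r(M)$ and a saddle fixed point $P_f$, depending continuously on $f\in\mathcal O$, such that $P_f$ has a homoclinic tangency for a dense set of $f\in\mathcal O$.
\end{prop}

For $r\ge2$ this is Newhouse's theorem \cite{Ne1,PV}, applied to a sectionally dissipative fixed saddle with a tangency constructed inside a ball; see also \cite[Proposition~1.1 and Theorem~4]{MT}. For $r=1$ and $d\ge3$ it is given by Asaoka's example \cite{As}. The basic set with robust tangencies in that example is of Plykin type and contains a fixed point; see \cite[Section~7]{BDP}.

\begin{defi}
A \emph{homoclinic band} of a periodic saddle $P$ is a smooth embedded arc, disjoint from $\orb(P)$, which lies both in a compact disc of $W^u(\orb(P))$ and in a compact disc of $W^s(\orb(P))$.
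\end{defi}

\subsection{Main perturbation result}

The following consequence of Proposition~\ref{p:order} is known, cf.\ \cite{Ka2,MT}. We recall its proof in Section~\ref{s:band}.

\begin{prop}\label{p:band}
If the orbit of a saddle $P$ of $f\in\Diff^r(M)$ has a homoclinic tangency, then $f$ is a $C^r$-limit of $C^\infty$ diffeomorphisms for which the continuation of $P$ has a homoclinic band.
\end{prop}

\subsection{Main analytic result}

\begin{prop}\label{p:ana}
Let $f\in\Diff^\infty(M)$ have a mixing saddle $P$ with a homoclinic band. Then there exist
\begin{itemize}
\item a coordinate ball $V$ in which a piece of the band is $z(t)=(t,0)$, $|t|\le t_0$,
\item a set $\Lambda$, consisting of $\orb(P)$ and finitely many homoclinic orbits, with $\Lambda\cap\overline V=\{z(0)\}$,
\item a constant $c>0$ and, for all large $n$, smooth curves $x_n,y_n:[-t_0,t_0]\to V$,
\end{itemize}
such that the following hold.
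\begin{enumerate}
\item $f^n(y_n(t))=x_n(t)$, and $f^i(y_n(t))\notin\overline V$ for $0<i<n$.
\item For every $k$, $\|x_n-z\|_{C^k}+\|y_n-z\|_{C^k}=O(e^{-cn})$.
\item The points $f^i(y_n(t))$, $0\le i\le n$, lie within $O(|t|+e^{-cn})$ of $\Lambda$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorems~\ref{t:open} and~\ref{t:tang}}

We need a relative form of the Kupka--Smale theorem.

\begin{lemm}\label{l:KS}
Let $g\in\Diff^\infty(M)$, and let $K$ be a compact invariant set whose periodic points are hyperbolic. Then $g$ is a $C^\infty$-limit of diffeomorphisms which have the same $1$-jet as $g$ on $K$ and have only hyperbolic periodic points.
\end{lemm}

\begin{proof}
The diffeomorphisms with the same $1$-jet as $g$ on $K$ form a closed subset $\mathcal X_0$ of $\Diff^\infty(M)$, hence a Baire space. Let $\mathcal X_n\subset\mathcal X_0$ be the open subset where all points of period at most $n$ are hyperbolic. It suffices to show that $\mathcal X_n$ is dense in $\mathcal X_{n-1}$.

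Let $g'\in\mathcal X_{n-1}$. The points of $\Fix(g'^n)$ which lie in $K$ or have smaller period are hyperbolic, hence isolated in $\Fix(g'^n)$. The remaining ones form a compact subset of $\Per_n(g')$ disjoint from $K$. The transversality step of the Kupka--Smale theorem moves $g'$ into $\mathcal X_n$ by an arbitrarily small perturbation supported near this compact set, hence away from $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tang}]
The mixing property is open. By Proposition~\ref{p:band}, we may therefore assume that $f$ is smooth and that the mixing saddle $P$ has a homoclinic band. We apply Proposition~\ref{p:ana} and approximate $f$ in the $C^\infty$ topology.

For large $n$, let $V_n\subset V$ be the ball of radius $1/(5n^2)$ about $z(1/n)$. These balls are pairwise disjoint and do not contain $z(0)$. Take a function $\chi_n$ supported in $V_n$, equal to $1$ on the concentric ball of half the radius, with $\|\chi_n\|_{C^k}=O(n^{2k})$ for each $k$. Let $\theta_n$ be the inverse function of the first coordinate of $t\mapsto x_n(t)$. For $p=(p_1,\dots,p_d)\in V$ put
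\[
u_n(p)=\chi_n(p)\,(y_n-x_n)(\theta_n(p_1)).
\]
By item 2, $\|u_n\|_{C^k}=O(n^{2k}e^{-cn})$. Hence $h_N=\id+\sum_{n\ge N}u_n$ is smooth and tends to the identity in $C^\infty$ as $N\to\infty$.

For large $N$, for $n\ge N$ and for $t$ close to $1/n$, we have $h_N(x_n(t))=y_n(t)$. By item 1, $x_n(t)$ is then periodic for $f\circ h_N$ with least period $n$, and its orbit meets $V$ only once.

Choose $a_n$ of these points. Modify $h_N$ in small disjoint balls around them, inside $V_n$, so that their images are unchanged and they become hyperbolic. For instance, multiply the derivative at each of them by a suitable scalar close to $1$. We take this modification smaller than $2^{-n}$ in the $C^n$ norm. After doing so for every $n\ge N$, we obtain a smooth diffeomorphism $g$ which exceeds $(a_n)$ and tends to $f$ as $N\to\infty$.

Let $K$ be the union of $\Lambda$ and all the chosen orbits. It is $g$-invariant, and it is compact by item 3. Its periodic orbits are $\orb(P)$ and the chosen ones, all hyperbolic. Lemma~\ref{l:KS} concludes the proof.
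\end{proof}

Since fixed saddles are mixing, Theorem~\ref{t:open} follows from Theorem~\ref{t:tang} and Proposition~\ref{p:newhouse}.

\section{Creation of homoclinic bands}\label{s:band}

\begin{proof}[Proof of Proposition~\ref{p:band}]
Let $z$ be a point of tangency. Take a small ball $V$ about $z$, and small discs $D^u$ and $D^s$ through $z$ in the unstable and stable manifolds. We choose them so that the strictly backward iterates of $D^u$ and the strictly forward iterates of $D^s$ avoid $\overline V$. If $h$ is supported in $V$, then $D^u$ and $h^{-1}(D^s)$ lie in the unstable and stable manifolds for $f\circ h$.

Let $\mathcal U$ be a $C^r$-open neighbourhood of $f$. A smooth approximation of $f$ has discs $C^1$-close to $D^u$ and $D^s$ with the same properties. Composing it with a smooth $h$ close to the identity and affine near $z$, we restore the tangency. This gives a smooth $f_1\in\mathcal U$ with a tangency.

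Choose $k$ such that $\mathcal U\cap\Diff^\infty(M)$ contains an open $C^k$-ball about $f_1$. By Proposition~\ref{p:order}, this ball contains $f_2$ with a tangency of order $k$. In coordinates where $c^u(t)=(t,0)$, put
\[
h(p)=p+\chi(p/\delta)\,(c^s-c^u)(p_1),
\]
where $\chi$ is a bump function equal to $1$ near $0$. Then $\|h-\id\|_{C^k}=O(\delta)$, and $h(c^u(t))=c^s(t)$ for small $t$. By the first paragraph applied to $f_2$, for small $\delta$ the map $f_2\circ h$ lies in $\mathcal U$ and has a homoclinic band.
\end{proof}

\section{Proof of the analytic result}\label{s:ana}

To prove Proposition~\ref{p:ana}, we introduce an auxiliary family in which the points of the band become \emph{transverse} homoclinic points. The required curves are then traced by hyperbolic periodic orbits of this family.

\subsection{Setting}

Let the band $z(t)$ lie in $W^u(f^a(P))\cap W^s(f^b(P))$. Since $P$ is mixing, we can choose a transverse intersection point $w_{ij}\in W^u(f^i(P))\cap W^s(f^j(P))$ for all residues $i,j$ modulo the period of $P$. Let $\Lambda$ be the union of the orbits of $P$, of $z(0)$ and of the $w_{ij}$. The intersection at $z(0)$ is not transverse, so its orbit differs from those of the $w_{ij}$.

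The point $z(0)$ is isolated in $\Lambda$. Take a coordinate ball $V$ with $\overline V\cap\Lambda=\{z(0)\}$ in which $z(t)=(t,0)$. The whole orbit of $z(t)$ stays within $O(|t|)$ of that of $z(0)$. So, for small $t$, all its other points remain at a uniformly positive distance from $\overline V$.

Choose a diffeomorphism $R$ supported in $V$ and fixing $z(0)$, such that $DR(T_{z(0)}W^u)$ is transverse to $T_{z(0)}W^s$. Choose a smooth family $T_t$ supported in $V$, with $T_0=\id$ and $T_t(z(0))=z(t)$. Put
\[
R_t=T_t\circ R\circ T_t^{-1},\qquad f_t=f\circ R_t.
\]
Then $f_t=f$ outside $V$ and at $z(t)$. For $f_0$, all homoclinic orbits in $\Lambda$ are transverse, so $\Lambda$ is a hyperbolic set of $f_0$.

\subsection{Proof of Proposition~\ref{p:ana}}

Write $n=3k+l$ with $k=\lfloor n/4\rfloor$, and let $w=w_{ij}$ with $i=2k+b$ and $j=a-k-l$. Let $\xi^n(t)$ be the $n$-periodic sequence
\[
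z(t),\dots,f^{k-1}(z(t)),\quad f^{-k}(w),\dots,f^{l-1}(w),\quad f^{-k}(z(t)),\dots,f^{-1}(z(t)).
\]
By the choice of $w$, this is a pseudo-orbit of $f_t$ with jumps of size $O(e^{-2cn})$, for some $c>0$ and uniformly in small $t$.

Put $\xi=\xi^n(0)\subset\Lambda$. On $\bigoplus_{i\in\mathbb Z/n}T_{\xi_i}M$, with the maximum norm, consider
\[
\Phi(t,v)_i=v_{i+1}-\exp_{\xi_{i+1}}^{-1}\bigl(f_t(\exp_{\xi_i}v_i)\bigr).
\]
As in the standard proof of the shadowing lemma, the hyperbolicity of $\Lambda$ implies that, for large $n$, $\partial_v\Phi(0,0)$ has an inverse bounded independently of $n$. Each derivative of $\Phi$ is bounded independently of $n$ on a ball of fixed radius, and $\Phi(0,0)\to0$.

The implicit function theorem therefore gives $t_0,\rho_0>0$, independent of $n$, and a smooth solution $v^n(t)$ of $\Phi=0$ for $|t|\le t_0$. Each derivative of $v^n$ is bounded independently of $n$, and
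\[
|v-v^n(t)|\le C|\Phi(t,v)|\qquad\text{for }|v|\le\rho_0.
\]
After reducing $t_0$, we may apply this to the vector $v$ representing $\xi^n(t)$. We find that $v^n(t)$ represents a periodic orbit of $f_t$ within $O(e^{-2cn})$ of $\xi^n(t)$.

Let $x_n(t)$ be the point of this orbit near $z(t)$, and put $y_n(t)=R_t(x_n(t))$. No other point of the orbit lies in $\overline V$, so items 1 and 3 hold.

Since $R_t(z(t))=z(t)$, both $x_n-z$ and $y_n-z$ are $O(e^{-2cn})$ in $C^0$. They are also bounded in every $C^{m}$ norm, uniformly in $n$. The interpolation inequality $\|u\|_{C^m}\le C_m\|u\|_{C^0}^{1/2}\|u\|_{C^{2m}}^{1/2}$ gives item 2. \qed

\section{The partially hyperbolic case}\label{s:ph}

Put $\mathcal T^+=\mathcal T(M)\setminus\mathcal T^-(M)$. For an invariant probability measure $\mu$, let $\lambda_c(\mu)=\int\log\|Df|_{E^c}\|\,d\mu$. We use the same notation for periodic orbits. The \emph{center multiplier} of $x\in\Per_n(f)$ is the real number $Df^n|_{E^c(x)}$.

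A generic $f\in\mathcal T(M)$ has the following two properties.
\begin{itemize}
\item[(G1)] At least one of the two strong foliations is minimal \cite{BDU,RRU}.
\item[(G2)] The center exponents of periodic orbits are dense in an interval containing $0$ in its interior.
\end{itemize}
Property (G2) holds because, generically, $M$ is a homoclinic class \cite{BC} and the closure of the set of Lyapunov vectors of the saddles in a homoclinic class is convex \cite{ABCDW}.

\subsection{Weak horseshoes}

\begin{defi}
A pair $(K,N)$, where $K$ is a compact hyperbolic set, is \emph{$\eps$-weak} if
\begin{itemize}
\item for every $n\ge N$, $K$ contains an orbit of least period $n$ with positive center multiplier;
\item $|\lambda_c(\mu)|<\eps$ for every invariant probability measure $\mu$ on $K$.
\end{itemize}
\end{defi}

Both conditions persist, with the same $N$, for the continuation of $K$. Indeed, the conjugacy is uniformly close to the inclusion, and $E^c$ depends continuously on the point and on the diffeomorphism.

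\begin{lemm}\label{l:weak}
A generic $f\in\mathcal T^+$ has an $\eps$-weak pair for every $\eps>0$.
\end{lemm}

\begin{proof}
Replacing $f$ by $f^{-1}$ if necessary, assume that the strong unstable foliation is minimal. Let $\hat M$ be a connected component of the bundle of unit vectors of $E^c$. If $E^c$ is not orientable, this is the whole bundle. Otherwise $Df$ preserves the orientation, since $f\notin\mathcal T^-(M)$. In both cases $\hat f(v)=Df(v)/\|Df(v)\|$ is a lift of $f$ to the connected covering $\hat M$, which has degree at most two.

The lifted strong unstable foliation is minimal. This is clear in degree one. In degree two, let $X$ be a minimal set of this foliation and let $\iota$ be the deck involution. Since $X$ projects onto $M$, we have $X\cup\iota X=\hat M$. The sets $X$ and $\iota X$ are equal or disjoint, so connectedness gives $X=\hat M$.

By (G2), choose a periodic point $q$ with $-\eps<\lambda_c(q)<0$, and a lift $\hat q$. The manifold $W^u(\hat q)$ is a strong unstable leaf, hence dense. The manifolds $W^s(\hat f^j\hat q)$ are tangent to $E^s\oplus E^c$. So for every residue $j$ modulo the period of $\hat q$ there is a transverse intersection $w_j\in W^u(\hat q)\cap W^s(\hat f^j\hat q)$ which does not project into $\orb(q)$.

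For large $n$, put $k=\lfloor n/2\rfloor$ and $j\equiv-n$. Then $\hat f^{-k}(w_j),\dots,\hat f^{n-k-1}(w_j)$ is a periodic pseudo-orbit with one exponentially small jump. It is shadowed, with exponentially small error, by a periodic orbit of $\hat f$. Let $O_n$ be the projection of this orbit to $M$. It passes only once near the projection of $w_j$, so its least period is $n$. Its center multiplier is positive, because its lift closes at time $n$. Moreover $\lambda_c(O_n)\to\lambda_c(q)$.

Let $K$ be the union of $\orb(q)$, the projected orbits of the $w_j$, and the $O_n$ with $n\ge N$. For large $N$ this is a compact hyperbolic set. Its ergodic measures are carried by $\orb(q)$ and the $O_n$. Hence $(K,N)$ is $\eps$-weak for large $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ph}}

\begin{proof}[Proof of item 1]
Fix $f\in\mathcal T^+$ and $\eta>0$ so small that the closed $C^1$-ball of radius $\eta$ about $f$ lies in $\mathcal T^+$. We may assume that the angles between the bundles are uniformly bounded below on this ball.

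Consider, for a map in the ball, an orbit of least period $n$ with positive center multiplier and exponent $\lambda_c$ close to zero. Multiply the derivative on $E^c$ by $e^{-\lambda_c}$ at each of its points, and make the map linear in charts near the orbit. By Franks' lemma \cite{Fr}, this is achieved by a perturbation of size $O(|\lambda_c|)$, supported in any given neighbourhood of the orbit. It creates an arc of points of least period $n$. An arbitrarily small further perturbation makes $a_n$ of them hyperbolic. Choose $\eps_j^*>0$ so that, for $|\lambda_c|<\eps_j^*$, this operation has size less than $2^{-j-2}\eta$. This bound also holds when the operation is performed on finitely many orbits with disjoint supports.

We construct inductively
\begin{itemize}
\item diffeomorphisms $f_j$ with $\eps_j$-weak pairs $(K_j,N_j)$, where $\eps_j\le\eps_j^*$;
\item finite sets $Z_j$ of hyperbolic periodic orbits of $f_j$, with periods in $[N_1,N_j)$, containing at least $a_n$ points of each such period $n$.
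\end{itemize}
Lemma~\ref{l:weak} gives $f_1$ within $\eta/4$ of $f$, and we set $Z_1=\emptyset$.

Suppose that $f_j$ is given. Since $K_j$ is hyperbolic, there is $0<\eps_{j+1}\le\eps^*_{j+1}$ such that all periodic orbits in the continuation of $K_j$ have $|\lambda_c|>\eps_{j+1}$, for all maps near $f_j$. We make two perturbations.

\emph{Step 1.} By Lemma~\ref{l:weak}, choose $f_j'$ arbitrarily close to $f_j$, in particular within $2^{-j-2}\eta$, with an $\eps_{j+1}$-weak pair $(K_{j+1},N_{j+1})$. We may take $N_{j+1}>N_j$. We keep the names $K_j$ and $Z_j$ for the continuations.

\emph{Step 2.} For $N_j\le n<N_{j+1}$, choose in $K_j$ an orbit of least period $n$ with positive center multiplier. These orbits are disjoint from $K_{j+1}$ because of their exponents, and from $Z_j$ because of their periods. Apply the above operation in disjoint neighbourhoods of them, away from $K_{j+1}\cup Z_j$. This gives $f_{j+1}$, for which $(K_{j+1},N_{j+1})$ is still $\eps_{j+1}$-weak. Add the new hyperbolic orbits to $Z_j$ to obtain $Z_{j+1}$.

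The sequence $f_j$ converges in $C^1$ to a diffeomorphism $g$ within $\eta$ of $f$. Once an orbit has entered some $Z_j$, its position and the derivative along it are changed only by later applications of Step 1. We take these so small that, for each $j$, the orbits of $Z_j$ converge to distinct hyperbolic orbits of $g$ with the same least periods. This imposes only finitely many conditions at each step. Then $g$ exceeds $(a_n)$.
\end{proof}

\begin{proof}[Proof of item 2]
Use a metric adapted to the splitting \cite{Go}, and fix a small $\eps>0$. There is $\rho>0$ with the following property. If $x\ne y$ belong to $\Fix(f^n)$ and their orbits stay $\rho$-close, then the non-zero vectors $v_i=\exp^{-1}_{f^i(x)}f^i(y)$ satisfy
\[
\|v_{i+1}-Df(v_i)\|\le\eps\|v_i\|.
\]
Let $s_i,c_i,u_i$ be the norms of the three components of $v_i$.

If $2u_i\ge s_i+c_i$ for some $i$, then by domination the same holds for $i+1$, and $u_{i+1}>u_i$. This contradicts the periodicity of $(v_i)$. Arguing with $f^{-1}$, we also exclude $2s_i\ge c_i+u_i$. Hence $s_i+u_i<2c_i$ for all $i$.

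It follows that the center component of $v_{i+1}$ is a positive multiple of the image of the center component of $v_i$. So $Df^n$ preserves the orientation of $E^c(x)$, and $n$ is even. Thus $\Fix(f^n)$ is $(n,\rho)$-separated for odd $n$, which proves the claim.
\end{proof}

\section{On the generic failure of divergence}\label{s:gen}

Embed $M$ in $\mathbb R^D$, where $D=2d+1$. Let $|\cdot|$ be the Euclidean norm, and let $\Pi$ be the nearest point projection from a tubular neighbourhood onto $M$.

Until Section~\ref{ss:end} we fix $f\in\Diff^\infty(M)$ whose fixed points are hyperbolic. There are $L\ge2$, $c_0\in(0,1)$ and a $C^1$-neighbourhood $\mathcal V_0$ of $f$ such that, for $g\in\mathcal V_0$:
\begin{itemize}
\item $g$ and $g^{-1}$ are $L$-Lipschitz;
\item the fixed points of $g$ are hyperbolic, and $\#\Fix(g)=\#\Fix(f)$;
\item every periodic orbit of $g$ of diameter at most $c_0$ is a fixed point.
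\end{itemize}
The last property holds because such an orbit lies in an isolating neighbourhood of a hyperbolic fixed point.

\subsection{Orbits of prime period}

Fix an integer $m\ge2$. For a prime $n\ge 3$ put
\[
\ell=\lceil n/m\rceil<n,\qquad \delta_0=\frac{c_0}{9n^2L^{2\ell}}.
\]

\begin{lemm}\label{l:prime}
Let $(x_i)_{i\in\mathbb Z/n}$ be an orbit of least period $n$ of $g\in\mathcal V_0$.
\begin{enumerate}
\item If $i\neq j$, then $|x_i-x_j|\ge c_0/(nL^n)$.
\item For some $i$, at most $m$ points of the orbit lie within $\delta_0$ of $x_i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Every $k\not\equiv0$ generates $\mathbb Z/n$, and the orbit has diameter greater than $c_0$. Therefore
\begin{equation}\label{e:gen}
\max_t|x_t-x_{t+k}|>c_0/n\qquad(k\not\equiv0).
\end{equation}
For $k=j-i$ the left side is at most $L^n|x_i-x_j|$. This proves item 1.

Put $\eta=3L^\ell\delta_0$. Suppose that for every $i$ there is $k(i)\in[1,\ell]$ with $|x_i-x_{i+k(i)}|\le\eta$. Starting from any $t$, the jumps $i\mapsto i+k(i)$ reach some $t'\in\{0,\dots,\ell-1\}$ modulo $n$ in at most $n$ steps. So $|x_t-x_{t'}|\le n\eta$. With $k=k(0)$ we get
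\begin{align*}
|x_t-x_{t+k}|&\le|x_t-x_{t'}|+|x_{t'}-x_{t'+k}|+|x_{t'+k}-x_{t+k}|\\
&\le n\eta+L^\ell\eta+L^\ell n\eta\le c_0/n
\end{align*}
for every $t$, contrary to \eqref{e:gen}.

Hence there is $i$ such that $|x_i-x_{i+k}|>\eta$ for all $1\le k\le\ell$. If $x_j$ and $x_{j+k}$ both lay within $\delta_0$ of $x_i$ for such a $k$, we would have $|x_i-x_{i+k}|\le\delta_0+L^\ell\delta_0<\eta$. So the visits to this ball are more than $\ell$ apart in time, and there are at most $n/\ell\le m$ of them.
\end{proof}

\subsection{Exponential non-degeneracy}

\begin{prop}\label{p:nondeg}
There are constants $A=A(d)$ and $C_m=C_m(f)$ with the following property. For every integer $s\ge2$ there are $g_n\in\Diff^\infty(M)$, indexed by the large primes and tending to $f$ in the $C^s$ topology, such that
\[
|\det(Dg_n^n(x)-I)|\ge\exp\Bigl(-n\Bigl(\frac{As\log L}{m}+C_m\Bigr)\Bigr)
\qquad\text{for all }x\in\Per_n(g_n).
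\]
\end{prop}

It is essential that $A$ does not depend on $m$ and that $C_m$ does not depend on $s$.

\begin{proof}
Throughout, $n$ is large in terms of $f$, $m$ and $s$. Put $\delta=\delta_0/(4D)$, so that
\begin{equation}\label{e:delta}
\log(1/\delta)\le 3n(\log L)/m.
\end{equation}

\emph{Step 1: the family.} Take a smooth function $\chi$ supported in $(-2,2)^D$ and equal to $1$ on $[-1,1]^D$. Consider the $O(\delta^{-D})$ cubes $Q=\delta(j+[-1,1]^D)$, $j\in\mathbb Z^D$, which meet $M$. For such a cube put $\chi_Q(y)=\chi(y/\delta-j)$. The support of $\chi_Q$ lies within $\delta_0$ of each point of $Q$.

For $b\in\mathbb R^\nu$, let $p_b:\mathbb R^D\to\mathbb R^D$ be the polynomial map of degree at most $m$ with coefficient vector $b$. Here $\nu$ depends only on $m$ and $d$. For $a=(a_Q)$ define
\[
u_a=\delta^{s+1}\sum_Q\chi_Q\,p_{a_Q},\qquad g_a=f\circ\Pi\circ(\id+u_a)|_M.
\]
The supports have bounded overlap, so $\|u_a\|_{C^s}=O(\delta)$ uniformly for $a_Q\in[-2,2]^\nu$. Thus each $g_a$ is a smooth diffeomorphism in $\mathcal V_0$, and $g_a\to f$ in $C^s$ as $n\to\infty$, uniformly in $a$. We choose the $a_Q$ independently and uniformly at random in $[-1,1]^\nu$.

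Call $x\in\Per_n(g_a)$ \emph{$Q$-regular} if $x\in Q$ and at most $m$ points of its orbit lie in the support of $\chi_Q$. By Lemma~\ref{l:prime}, every orbit of least period $n$ contains a $Q$-regular point for some $Q$. The determinant in the statement is constant along the orbit, so it suffices to consider regular points.

\emph{Step 2: dependence on the parameter.} Fix $Q$, freeze all $a_{Q'}$ with $Q'\ne Q$, and write $b=a_Q$. In a chart around $Q\cap M$, taken from a fixed finite atlas, put
\[
F(x,b)=g_a^n(x)-x.
\]
There is $C_1$, depending only on $f$, such that the following holds with $\Theta=e^{C_1n}$. The map $F$ is defined on the $\Theta^{-1}$-neighbourhood of each of its zeros in $(Q\cap M)\times[-1,1]^\nu$, and its first and second derivatives are bounded there by $\Theta$.

Let $x$ be $Q$-regular, and let $x_j$, $j\in J$, be the other points of its orbit in the support of $\chi_Q$. For $w\in T_xM$ consider
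\[
p(y)=w\prod_{j\in J}\frac{\langle y-x_j,\,x-x_j\rangle}{|x-x_j|^2}.
\]
This polynomial has degree less than $m$. It equals $w$ at $x$ and vanishes at the $x_j$. By Lemma~\ref{l:prime}(1), its coefficients are $O((nL^n)^m|w|)$.

Varying $b$ in the direction of $p$ changes $g_a$ along the orbit only at $x$. The resulting derivative of $g_a^n(x)$ is
\[
\delta^{s+1}\,Dg_a^{n-1}\circ Df\circ D\Pi(x+u_a(x))\,w.
\]
This is linear in $w$ and has norm at least $\delta^{s+1}L^{-n}|w|/2$. Hence the image of the unit ball under $\partial_bF$ contains a ball about $0$ of radius $\tau=\delta^{s+1}e^{-C'_mn}$, where $C_m'$ depends only on $f$ and $m$. By the Cauchy--Binet formula, there is a set $S$ of $d$ coordinates of $b$ such that
\[
|\det\partial_{b_S}F(x,b)|>\beta:=(\tau/\nu)^d.
\]

\emph{Step 3: the measure of bad parameters.} Fix $S$, freeze the coordinates of $b$ outside $S$, and write $y=b_S$. Let $Z$ be the set of $(x,y)\in(Q\cap M)\times[-1,1]^d$ with $F=0$ and $|\det\partial_yF|>\beta$. Near each point of $Z$, the zero set of $F$ is a graph $y=y(x)$, and
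\[
|\det Dy(x)|\le|\det\partial_xF|/\beta.
\]
On $Z$ the least singular value of $\partial_yF$ is at least $\beta\Theta^{1-d}$. By Taylor's formula, two points of $Z$ with the same $x$ are at least $\beta\Theta^{-d}$ apart. So $Z$ has $O((\Theta^d/\beta)^d)$ points over each $x$.

Let $\gamma>0$. By the area formula, the set of $y$ for which some $(x,y)\in Z$ satisfies $|\det\partial_xF|<\gamma$ has measure $O(\Theta^{d^2}\beta^{-d-1}\gamma)$.

Now integrate over the frozen parameters, and sum over $S$ and $Q$. The probability that some $x\in\Per_n(g_a)$ has $|\det(Dg_a^n(x)-I)|<\gamma$ is
\[
O\bigl(\delta^{-D}\,\Theta^{d^2}\beta^{-d-1}\gamma\bigr).
\]
The exponent of $1/\delta$ in this bound is $D+d(d+1)(s+1)\le s(D+2d(d+1))$. Put $A=3(D+2d(d+1))$ and take $C_m$ large in terms of $d$, $C_1$ and $C_m'$. By \eqref{e:delta}, the probability is less than $1$ for the value of $\gamma$ in the statement. Any parameter outside this event gives $g_n$.
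\end{proof}

\subsection{Counting non-degenerate points}

We use the reparametrization lemma of Yomdin and Gromov \cite{Yo2,Gr}; see also \cite{Bu1}.

\begin{lemm}\label{l:YG}
Given $s,d,p$, there is $Y$ with the following property. Let $\varphi:[0,1]^d\to\mathbb R^p$ be a $C^s$ map with $\|D^s\varphi\|\le B$, where $B\ge1$. Then $\varphi^{-1}([-1,1]^p)$ is covered by the images of at most $YB^{d/s}$ maps $\psi:[0,1]^d\to[0,1]^d$ of class $C^s$ such that $\|D^j(\varphi\circ\psi)\|\le1$ for $1\le j\le s$.
\end{lemm}

\begin{prop}\label{p:count}
Let $\eps>0$. For every sufficiently large $s$ there are a $C^s$-neighbourhood $\mathcal V$ of $f$ in $\Diff^\infty(M)$ and an integer $n_0$ such that, for $g\in\mathcal V$, $n\ge n_0$ and $0<\gamma\le1$,
\[
\#\{x\in\Fix(g^n)\mid|\det(Dg^n(x)-I)|\ge\gamma\}\le e^{(\htop(f)+\eps)n}\gamma^{-2d/s}.
\]
\end{prop}

\begin{proof}
Write $h=\htop(f)$. The letter $C$ denotes constants independent of $g$, $n$ and $\gamma$. We start with a neighbourhood $\mathcal V\subset\mathcal V_0$ which is bounded in $C^s$ and lies in a fixed $C^2$-neighbourhood of $f$.

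\emph{Step 1: charts adapted to $g^n$.} We claim that, after shrinking $\mathcal V$, the manifold $M$ is covered by the images of at most $Ce^{(h+\eps/2)n}$ maps $\sigma:[0,1]^d\to M$ with
\begin{equation}\label{e:charts}
\|\sigma\|_{C^s}\le C,\qquad\|g^n\circ\sigma\|_{C^s}\le C.
\end{equation}
This is Yomdin's argument, which we repeat to check that it is uniform in $g$.

Let $G=g^q$, with $q$ to be chosen. Take $\rho>0$ such that $\rho^{j-1}\|D^j(G\circ\Pi)\|\le1$ on $M$ for $2\le j\le s$ and all $g\in\mathcal V$. Call $\sigma$ \emph{$k$-adapted} if the derivatives of orders $1,\dots,s$ of $\rho^{-1}(\sigma,G^k\circ\sigma)$ have norm at most $1$. Finitely many $0$-adapted maps cover $M$.

If $\sigma$ is $k$-adapted and $x\in M$, the chain rule shows that
\[
\varphi=\rho^{-1}\bigl(\sigma-x,\ G^{k+1}\circ\sigma-G^{k+1}(x)\bigr)
\]
satisfies $\|D^s\varphi\|\le B_sL^q$, where $B_s$ depends only on $s$ and $d$. By Lemma~\ref{l:YG}, the set $\sigma(\varphi^{-1}([-1,1]^{2D}))$ is covered by $Y(B_sL^q)^{d/s}$ maps which are $(k+1)$-adapted. Take $s$ with $(d/s)\log L<\eps/8$, and then $q$ with $YB_s^{d/s}<e^{\eps q/8}$. By induction on $k$, every dynamical ball
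\[
\{y\mid |g^i(y)-g^i(x)|\le\rho\ \text{ for }0\le i\le n\}
\]
is covered by $Ce^{\eps n/4}$ maps satisfying \eqref{e:charts}. The last fewer than $q$ iterates affect only the constant.

By the definition of entropy, for some $q_1$ there is a cover of $M$ by at most $e^{(h+\eps/4)q_1}$ closed sets whose images under $f^i$, $0\le i<q_1$, have diameter less than $\rho$. After shrinking $\mathcal V$, the same cover works for every $g\in\mathcal V$. Intersecting its preimages under $g^{kq_1}$, $k\ge0$, we see that $Ce^{(h+\eps/4)n}$ dynamical balls cover $M$. The claim follows.

\emph{Step 2: each point contributes a definite volume.} Let $X$ be the set to be counted. Put
\[
\Delta(x)=g^n(x)-x\in\mathbb R^D,
\]
and let $J\Delta$ be the $d$-dimensional Jacobian of $\Delta$. In exponential charts, the first two derivatives of $\Delta$ are bounded by $\Theta=e^{C_1n}\ge4$, where $C_1$ depends only on $f$.

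For $x\in X$, the map $B=Dg^n(x)-I$ on $T_xM$ has least singular value at least $\gamma'=\gamma\Theta^{1-d}$. Put
\[
\varrho=\frac{\gamma'}{2\Theta},\qquad t=\frac{\gamma'\varrho}{2}\ge\gamma^2\Theta^{-2d}.
\]
On the ball $|v|\le\varrho$ we have $\|D(\Delta\circ\exp_x)(v)-B\|\le\gamma'/2$. So $\Delta\circ\exp_x$ is injective there, and distinct points of $X$ are at least $\varrho$ apart.

The sets $U_x=\exp_x\{v\mid|Bv|\le t/2\}$ lie within $\varrho/4$ of $x$, hence are pairwise disjoint. On the ball $|w|\le t/2$ of $T_xM$, the derivative of $w\mapsto\Delta(\exp_x(B^{-1}w))$ is within $1/2$ of the inclusion. Therefore $|\Delta|\le t$ on $U_x$, and $\int_{U_x}J\Delta\ge t^d/C$. Summing over $X$,
\begin{equation}\label{e:lower}
t^d\,\#X\le C\int_{\{|\Delta|\le t\}}J\Delta.
\end{equation}

\emph{Step 3: the total volume.} For each $\sigma$ of Step 1, apply Lemma~\ref{l:YG} to $\Delta\circ\sigma/t$, whose $s$-th derivative is at most $C/t$. The set $\{|\Delta\circ\sigma|\le t\}$ is covered by $Ct^{-d/s}$ maps $\psi$ with $\|D(\Delta\circ\sigma\circ\psi)\|\le t$. By the area formula,
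\[
\int_{\{|\Delta|\le t\}}J\Delta\le Ce^{(h+\eps/2)n}\,t^{-d/s}\,t^d.
\]
Together with \eqref{e:lower}, this gives
\[
\#X\le Ce^{(h+\eps/2)n}\,e^{2d^2C_1n/s}\,\gamma^{-2d/s}.
\]
If $2d^2C_1/s<\eps/4$ and $n$ is large, this is the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gen}}\label{ss:end}

Let $f$ be as above, let $\mathcal U$ be a $C^\infty$-neighbourhood of $f$, and let $\eps>0$. First choose $m$ with $2dA(\log L)/m<\eps$. Then choose $s$ so large that $2dC_m/s<\eps$, that Proposition~\ref{p:count} applies, and that $\mathcal U$ contains a $C^s$-neighbourhood of $f$.

For large primes $n$, the map $g_n$ of Proposition~\ref{p:nondeg} lies in $\mathcal U\cap\mathcal V$. Proposition~\ref{p:count} then gives
\[
\#\Per_n(g_n)\le e^{(\htop(f)+3\eps)n}.
\]
Since $n$ is prime, the other fixed points of $g_n^n$ are the fixed points of $g_n$. These are hyperbolic and their number is $\#\Fix(f)$. We have proved:

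\begin{quote}
$(*)$ Let $f\in\Diff^\infty(M)$ have hyperbolic fixed points, and let $b>\htop(f)$. For every large prime $n$, a given $C^\infty$-neighbourhood of $f$ contains $g$ such that all fixed points of $g^n$ are non-degenerate and $\#\Fix(g^n)<e^{bn}$.
\end{quote}

Now fix $1\le r\le\infty$. For rational $b$, the set $\mathcal O_b=\{h_r<b\}$ is open in $\Diff^r(M)$. Let $\mathcal G_{b,j}$ be the set of $g\in\Diff^r(M)$ such that, for some prime $n\ge j$, all fixed points of $g^n$ are non-degenerate and $\#\Fix(g^n)<e^{bn}$. This set is open, by the implicit function theorem and compactness.

Every non-empty open subset of $\mathcal O_b$ contains a smooth $f$ with hyperbolic fixed points, and such an $f$ has $\htop(f)\le h_r(f)<b$. By $(*)$, the set $\mathcal G_{b,j}$ is dense in $\mathcal O_b$. Hence
\[
\mathcal R=\bigcap_{b\in\mathbb Q,\ j\ge1}\Bigl(\mathcal G_{b,j}\cup\bigl(\Diff^r(M)\setminus\overline{\mathcal O_b}\bigr)\Bigr)
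\]
is residual. If $f\in\mathcal R$ and $b>h_r(f)$ is rational, then $f\in\mathcal G_{b,j}$ for every $j$. So $\#\Fix(f^n)<e^{bn}$ for infinitely many primes $n$. Letting $b$ decrease to $h_r(f)$ completes the proof. \qed

\end{document}
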